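\documentclass[12pt, a4paper, fleqn]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Load}{Load}
\DeclareMathOperator{\Res}{Res}
\newcommand{\T}{\mathbb T}
\newcommand{\m}{\mathfrak m}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}

\title{On the equilibration time of dense hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Metropolis algorithm for $N$ unit balls on a torus of side $L$ in dimension $d \geq 2$, with displacements bounded by a fixed $h > 0$. We prove that at every density below close packing it reaches equilibrium in time $\exp(CL^{d-1}) = \exp(O(N^{1-1/d}))$. The initial law may be any law whose density with respect to equilibrium is at most $\exp(cL^d)$. Thus no state with nearly optimal free energy is protected by a barrier proportional to the volume. The proof needs no information on the densest packings or on the phase diagram. As corollaries we obtain the same time bound for typical deterministic starting points, and for hard spheres with any bounded pair potential of finite range.
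\end{abstract}

\section{Introduction}

Can a dense gas of hard spheres get stuck? The question is as old as computer simulation. In 1953 Metropolis, Rosenbluth, Rosenbluth, Teller and Teller~\cite{MRRTT} placed 224 disks on a torus and gave them small random displacements, one at a time, rejecting those that caused an overlap. Their algorithm is still in use. At high density it is extremely slow~\cite{LNH}.

Physics offers two pictures of this slowness. In the mean-field theory of glasses (see~\cite{PZ, IZ}) there is a density beyond which equilibrium splits into many metastable states. The barriers between them are proportional to the number $N$ of particles, so equilibration takes time exponential in $N$. In a fixed dimension one expects instead that a new state can nucleate and spread behind an interface. The barriers should then be at most proportional to a cross-section of the system.

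For lattice spin systems with bounded interactions the second picture is a theorem. The relaxation time in a box of side $L$ is at most $\exp(CL^{d-1})$; see~\cite{Mar}, and~\cite{MS} for the relevance to glasses. Cancrini, Cesi and Martinelli~\cite{CCM} proved this bound for the conservative dynamics of the Ising model, and showed that it is attained in the plane at low temperature. These proofs rely on the fact that every local update is possible. A hard sphere, on the contrary, may be unable to move at all. The difference matters: some lattice models with constrained moves are arrested at a non-trivial density~\cite{TBF2}.

Diaconis~\cite{Di} put forward the problem of finding rates of convergence for the hard-disk algorithm. The known results concern dilute systems. Diaconis, Lebeau and Michel~\cite{DLM} treat densities of order $1/N$. Locally jammed packings exist already on that scale~\cite{Bo, Ka}, and their effect on the algorithm is discussed in~\cite{HNL}. If a ball may jump anywhere in one step, mixing is rapid at packing fractions below $2^{-d-1}$~\cite{KMM}, and below $0.154$ in the plane~\cite{HM}. If balls may also be created and destroyed, see~\cite{KVZ, GJM}; the latter work reaches packing fractions of order $d2^{-d}$. We are not aware of an earlier bound of the form $\exp(o(N))$ for the original algorithm at high density.

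In this paper we prove the bound $\exp(CL^{d-1})$ in every dimension $d \geq 2$ and at every density below close packing.

The method comes from Magazinov's proof of percolation for hard disks~\cite{Mag}. He repairs a tight packing by \emph{elementary moves} of fixed length, directed to the center of a large ball. Such a move can be blocked only by a point inside that ball. The cost of the repair is exponential in the number of points moved, and he controls this number by accounting for the wasted volume. We use the same moves to dig through an arbitrary packing. Wasted volume is now an asset, since it provides room for the particles that have been dug out. A cavity of bounded size grows in this way into a depot for $O(L^{d-1})$ particles. With its help we turn one packing into another behind two moving interfaces.

Three other ideas are borrowed. Mobile cavities appear in the analysis of the Kob--Andersen lattice gas~\cite{TBF1}. The comparison of a path with a complementary hybrid is the canonical path method of Jerrum and Sinclair~\cite{JS}. The interfaces are synchronized by the mountain climbing theorem~\cite{Wh}.

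\section{Main result}

We write $\# X$ for the cardinality of $X$, $|A|$ for the Lebesgue measure of $A$, and $B_r(x)$ for an open ball. The distance on the torus $\T = \mathbb R^d / L\mathbb Z^d$ is denoted by $\| x - y \|$.

\begin{defn}
A \emph{packing} is a set of points at mutual distances greater than $2$. The set of packings of $s$ points in $\T$ is denoted by $\Omega_s$. The \emph{close packing density} is
$$\alpha = \lim_{r \to \infty} r^{-d} \max \{ \# \xi : \text{$\xi \subset [0, r]^d$ is a packing} \}.$$
\end{defn}

For a Borel set $D \subseteq \T$ define a measure $\m_D$ on finite subsets of $D$ by
$$\int F \, d\m_D = \sum_{s \geq 0} \frac{1}{s!} \int_{D^s} F(\{x_1, \ldots, x_s\}) \, dx_1 \ldots dx_s.$$
Its total mass is $e^{|D|}$. For disjoint sets $D, D'$ one has $\m_{D \cup D'} = \m_D \otimes \m_{D'}$. Expanding both sides gives, for $F \geq 0$,
\begin{equation}\label{eq:split}
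\int \sum_{\sigma \subseteq \xi} F(\sigma, \xi \setminus \sigma) \, d\m_D(\xi) = \iint F(\sigma, \tau) \, d\m_D(\sigma) \, d\m_D(\tau).
\end{equation}

\begin{defn}[Uniform hard-sphere model]
Let $\m = \m_{\T}$ and $Z_s = \m(\Omega_s)$. If $Z_s > 0$, then $\pi_s$ is the restriction of $\m / Z_s$ to $\Omega_s$.
\end{defn}

\begin{defn}[Metropolis process]
Let $h > 0$. Each point $x$ of the current packing $\zeta \in \Omega_N$ carries a Poisson clock of rate $1$. When it rings, a uniform point $y \in B_h(x)$ is proposed. The packing is replaced by $\zeta^{x \to y} = (\zeta \setminus \{x\}) \cup \{y\}$ if this set belongs to $\Omega_N$. The semigroup of this process is denoted by $P_t$.
\end{defn}

The process is reversible with respect to $\pi = \pi_N$. Its Dirichlet form is
$$\E(f) = \frac{1}{2|B_h|} \int \Phi_f \, d\pi, \qquad
\Phi_f(\zeta) = \sum_{x \in \zeta} \int_{B_h(x)} \mathbf 1_{\Omega_N}(\zeta^{x \to y}) \bigl( f(\zeta^{x \to y}) - f(\zeta) \bigr)^2 dy.$$
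We set $\Phi_f = 0$ outside $\Omega_N$.

\begin{thm}[Main Theorem]
Let $d \geq 2$, $h > 0$ and $0 < \rho < \alpha$. There are positive constants $c$, $C$ and $L_0$ with the following property. Let $L \geq L_0$ and $N = \lfloor \rho L^d \rfloor$, and let $\mu$ be a probability measure on $\Omega_N$ with $d\mu / d\pi \leq \exp(cL^d)$. Then
$$\| \mu P_t - \pi \|_{TV} \leq \exp(-cL^d) \quad \text{for all $t \geq \exp(CL^{d-1})$.}$$
\end{thm}

\begin{rem*}
One may take for $\mu$ the measure $\pi$ conditioned on any event of probability at least $\exp(-cL^d)$. Hence no such event of probability at most $1/2$ can confine the process for a time exponential in $N$. Some condition on the starting law is to be expected because of jammed packings. Deterministic starting points are treated in Section~\ref{sec:cor}.
\end{rem*}

\begin{rem*}
In view of~\cite{CCM}, the order $L^{d-1}$ should be optimal at suitable densities where two phases coexist. We do not prove a lower bound. Our constants degenerate as $h \to 0$ or $\rho \to \alpha$, and we make no claim about Brownian or Newtonian dynamics.
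\end{rem*}

From now on $d$, $h$ and $\rho$ are fixed, all constants depend only on them, and $L$ is large. We assume $h \leq 1$ until the last step of Section~\ref{sec:proof}.

\section{The Seed Lemma}

\subsection{Cells and blocks}

Put
$$\rho' = \frac{\alpha + \rho}{2}, \qquad \theta = \alpha - \rho', \qquad \varepsilon = \frac{\theta}{12}, \qquad K = \frac{16}{h}.$$
Choose $\kappa \in (0, h^2/40]$ so that $\alpha (1 + \kappa)^{-d} > \alpha - \varepsilon$. For a set $X$ write
$$X^+ = \{ y : \dist(y, X) \leq K \}.$$

\begin{prop}\label{prop:cell}
There is $R \geq 10K$ such that every closed cube $q$ of side $r \in [R, R + 1]$ and volume $v = r^d$ has the following properties.
\begin{enumerate}
\item It contains at least $(\alpha - \varepsilon) v$ points at mutual distances at least $2 + 2\kappa$ and at distance greater than $2K$ from $\partial q$.
\item A packing has at most $(\alpha + \varepsilon) v$ points in $q^+$.
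\item A packing has at most $\varepsilon v$ points in $q^+ \setminus q$.
\end{enumerate}
\end{prop}

\begin{proof}
For assertion 1, dilate by $1 + \kappa$ a largest packing in a cube of side $(r - 4K - 1)/(1 + \kappa)$. For assertion 2, enclose $q^+$ in a cube of side $r + 2K$. In both cases the definition of $\alpha$ gives the claim for large $r$. In assertion 3 the unit balls about the points are disjoint and lie in a set of volume $O(r^{d-1})$.
\end{proof}

Fix an integer $m \geq 3$ so large that
\begin{equation}\label{eq:m}
(\alpha - \varepsilon)(m - 2)^d - \rho' m^d \geq (\theta - 2\varepsilon) m^d, \qquad \frac{\theta m^d}{2} \geq \alpha + \varepsilon.
\end{equation}
Choose a multiple $n$ of $m$ with $R \leq L/n \leq R + 1$. Divide $\T$ into $n^d$ closed cubes of volume $v = (L/n)^d$, called \emph{cells}, and put
$$b = (\alpha + \varepsilon) v.$$
Packings with a point on the boundary of a cell form a null set, and we disregard them. A set $U$ of cells is identified with its union, while $\# U$ denotes the number of its cells. It is \emph{connected} if it is connected under the relation of sharing a facet.

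We call the last coordinate the \emph{height}. In each cell fix a translate of the same set of $M \geq (\alpha - \varepsilon) v$ points given by assertion 1. These points are the \emph{sites} of the cell. They are numbered in order of non-decreasing height.

Group the cells into cubic \emph{blocks} of $m^d$ cells each. The \emph{core} of a block consists of the $(m - 2)^d$ cells that do not touch its boundary. Number the sites of the core cell by cell, keeping the order within each cell. A product of cycles is a Hamiltonian graph. We may therefore fix a cyclic order of all blocks in which consecutive blocks share a facet.

\subsection{Statement and proof of the lemma}

\begin{defn}
Let $\xi$ be a packing, let $Q$ be a block, and put $k = \#(\xi \cap Q)$.
\begin{enumerate}
\item $Q$ is \emph{light} if, for every $j \geq 1$, the $j$ consecutive blocks starting with $Q$ contain in total at most $j \rho' |Q|$ points of $\xi$. Here the cyclic order is repeated periodically.
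\item $Q$ is \emph{tidy} if its core has at least $k$ sites, and each of the balls of radius $\kappa$ about the first $k$ sites contains a point of $\xi$.
\item $Q$ is a \emph{seed} if it is light and tidy.
\end{enumerate}
\end{defn}

The balls in this definition are disjoint, so they contain all the points of a tidy block.

\begin{lem}[Seed Lemma]
There is $c_1 > 0$ such that the following holds whenever $s \leq \rho L^d$ and $Z_s > 0$. Under $\pi_s$, the expected number of seeds is at least $c_1 L^d$, and the probability that there is no seed is at most $\exp(-c_1 L^d)$.
\end{lem}

\begin{proof}
We first show that a fraction at least $1 - \rho/\rho'$ of the blocks is light. Walk along the periodic sequence of blocks. From a light block step to the next one. From any other block jump over a shortest run of blocks that violates the definition. These runs are disjoint, have bounded length, and cover all the blocks that are not light. Each run holds more than $\rho' |Q|$ points per block, whereas the overall average is at most $\rho |Q|$. So the runs cover an asymptotic fraction at most $\rho/\rho'$ of the sequence.

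Now condition on $\xi \setminus Q$. This determines the number of points in every block, and hence the set of light blocks. Suppose that $Q$ is light. Then $k \leq \rho' |Q|$, and by~\eqref{eq:m} the core has at least $k$ sites. The conditional law of $\xi \cap Q$ is the normalized restriction of $\m_Q$ to a set of mass at most $|Q|^k / k!$. Every choice of one point in each of the $k$ prescribed balls is a packing compatible with $\xi \setminus Q$. Thus $Q$ is tidy with conditional probability at least
$$\frac{k! \, |B_\kappa|^k}{|Q|^k} \geq \left( \frac{|B_\kappa|}{|Q|} \right)^{\rho' |Q|} \geq p_0,$$
where $p_0 > 0$ is a constant. The bound on the expectation follows.

Tidiness of the other blocks is determined by $\xi \setminus Q$. Hence, given the numbers of points in all blocks, the probability that none of $J$ light blocks is tidy is at most $(1 - p_0)^J$. It remains to recall that $J \geq (1 - \rho/\rho')(n/m)^d$.
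\end{proof}

As in~\cite{Mag}, empty space allows one to compare partition functions.

\begin{prop}\label{prop:Z}
We have $Z_N > 0$, and there is a constant $\Lambda \geq 1$ such that $Z_s \leq \Lambda^{|s - N|} Z_N$ for all $s \geq 0$.
\end{prop}

\begin{proof}
The number $(s + 1) Z_{s+1}$ is the integral over $\Omega_s$ of the volume available to an additional point. A seed contains an empty cell, which contributes at least $1$ to this volume. So for $s < N$ we have $(s + 1) Z_{s+1} \geq c_1 L^d Z_s$, and therefore $Z_s \leq (\rho / c_1) Z_{s+1}$. Since $Z_0 = 1$, this also gives $Z_N > 0$. For $s \geq N$ we have $Z_{s+1} \leq L^d Z_s / (s + 1) \leq Z_s / \rho$.
\end{proof}

\section{The Excavation Lemma}

This section and the next one are deterministic. We fix two disjoint packings $\xi, \eta \in \Omega_N$.

\subsection{Elementary moves}

\begin{defn}
An \emph{arrangement} is a pair $(A, T)$ of disjoint sets such that $A \subseteq \xi \cup \eta$, $A \cup T \in \Omega_N$, and every point of $T$ is at distance at least $2 + \kappa$ from all other points of $A \cup T$. The points of $A$ are \emph{anchors}, and the points of $T$ are \emph{tokens}.

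An \emph{elementary move} passes from one arrangement to another by replacing a single point with a point at distance at most $h/2$ from it. At least one of these two points must be a token.
\end{defn}

The reverse of an elementary move is an elementary move. If a token travels along a polygonal line and keeps distance at least $2 + \kappa$ from all other points, its trip can be cut into elementary moves.

Anchors may be arbitrarily close to contact with one another. The next lemma releases them nevertheless. It is a quantitative form of the observation on which the repair algorithm of~\cite{Mag} rests.

\begin{lem}\label{lem:cap}
Let $x$ be an anchor and $\| x - z \| = K$. Suppose that $B_K(z)$ contains no point of the arrangement. Then $x$ can be turned into a token and brought to $z$ by elementary moves along the segment $[x, z]$.
\end{lem}

\begin{proof}
Lift the arrangement to $\mathbb R^d$ and take $z = 0$. Let $y$ be any other point of it, so that $\| y \| \geq K$ and $\| x - y \| > 2$. For $h/2 \leq t \leq K$ put $s = t/K$. Then
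\begin{multline*}
\| (1 - s) x - y \|^2 = (1 - s) \| x - y \|^2 + s \| y \|^2 - s(1 - s) K^2 \\
\geq 4(1 - s) + s^2 K^2 = 4 + t \left( t - \frac{h}{4} \right) \geq 4 + \frac{h^2}{8} \geq (2 + \kappa)^2.
\end{multline*}
So $x$ can jump by $h/2$ towards $z$, and then continue along the segment as a token.
\end{proof}

\subsection{Statement of the lemma}

The cells form $n$ horizontal \emph{layers}, indexed modulo $n$. Each layer is connected and has $n^{d-1}$ cells.

\begin{defn}
A \emph{band} is a union $S$ of cyclically consecutive layers. We allow $S = \varnothing$ and $S = \T$. The \emph{hybrid} and the \emph{complementary hybrid} of $S$ are
$$H_S = (\xi \setminus S) \cup (\eta \cap S), \qquad H'_S = (\eta \setminus S) \cup (\xi \cap S).$$
A \emph{workspace} for $S$ is a non-empty connected set of cells which, unless $S = \varnothing$ or $S = \T$, contains the first and the last layer of $S$.

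An elementary move is \emph{$(S, V)$-local} if $V$ is a workspace for $S$, and both arrangements coincide with $H_S$ outside $V$ and have all their tokens in the interior of $V$.
\end{defn}

If $V$ is a workspace for $S$, then a whole layer separates $S \setminus V$ from $\T \setminus S$. Hence $H_S \setminus V$ and $H'_S \setminus V$ are packings.

\begin{defn}
For a band $S$ and a set $U$ of cells put
$$\Load(S, U) = N - \#(H_S \setminus U^+), \qquad \Res(S, U) = M \cdot \# U - \Load(S, U).$$
We call these numbers the \emph{load} and the \emph{reserve}. If $U$ is a workspace for $S$, an \emph{$(S, U)$-depot} is an arrangement whose set of anchors is $H_S \setminus U^+$ and whose tokens occupy an initial segment of the sites in each cell of $U$.
\end{defn}

Such a depot exists exactly when both the load and the reserve are non-negative. The load is the number of its tokens, and the reserve is the number of vacant sites in $U$.

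The load does not decrease when a cell $q$ is added to $U$. If $U$ is a workspace for $S$, it grows by at most $b$, by Proposition~\ref{prop:cell}. Therefore
\begin{equation}\label{eq:loss}
\Res(S, U \cup q) \geq \Res(S, U) - 2 \varepsilon v.
\end{equation}

\beg{lem}[Excavation Lemma]
Let $U$ be a workspace for $S$, and suppose that $\Load(S, U) \geq 0$.
\begin{enumerate}
\item Any two $(S, U)$-depots are joined by elementary moves.
\item Let a cell $q$ share a facet with a cell of $U$, and let $\Res(S, U) \geq b$. Then every $(S, U)$-depot is joined by elementary moves to an $(S, U \cup q)$-depot.
\end{enumerate}
All these moves are $(S, V)$-local, where $V$ consists of the cells that meet $U$ in the first case, and of the cells that meet $U \cup q$ in the second.
\end{lem}

We refer to the operation in assertion 2 as \emph{opening} the cell $q$.

\subsection{Proof of the Excavation Lemma}

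\begin{proof}
Let the \emph{corridor} be the union of the boundaries of the cells of $U$. It is polygonally connected, because $d \geq 2$. Its distance from the anchors is greater than $K$, and its distance from the sites is greater than $2K$.

\noindent {\bf Assertion 1.} Take the token at the last occupied site of some cell and raise it vertically to the top facet. No other token of this cell is higher, so its distances to them do not decrease. The anchors and the tokens of other cells are farther than $K$ from the cell. Thus the token can be brought to the corridor. By the reverse procedure it can be brought from the corridor to the first vacant site of any cell of $U$. Such transfers connect all $(S, U)$-depots.

\noindent {\bf Assertion 2.} We may assume that $q$ is not a cell of $U$. Fix a point $z_0$ of the common facet. As long as $q^+$ contains an anchor, run the following routine.
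\begin{itemize}
\item Choose $z_1 \in q$ within distance $K$ of an anchor. Let $z$ be the first point of the segment $[z_0, z_1]$ at distance $K$ from the set of anchors. Let $x \in q^+$ be an anchor with $\| x - z \| = K$.
\item All tokens are farther than $2K$ from $q$, so $B_K(z)$ is empty. Bring $x$ to $z$ by Lemma~\ref{lem:cap}.
\item Move the new token along the segment from $z$ to $z_0$. By the choice of $z$ it stays at distance at least $K$ from all other points.
\item Store the token in a cell of $U$ as in assertion 1.
\end{itemize}
The routine runs at most $b$ times, so a vacant site is always available. In the end we have an $(S, U \cup q)$-depot.

All the points involved lie in $(U \cup q)^+$, or in $U$ in the case of assertion 1. Since $K < R$, these sets lie in the interior of the respective $V$.
\end{proof}

\section{The Exchange Lemma}

\subsection{Statement of the lemma and preliminaries}

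\begin{lem}[Exchange Lemma]
There is a constant $C_1$ with the following property. Suppose that each of $\xi$ and $\eta$ has a seed. Then the arrangements $(\xi, \varnothing)$ and $(\eta, \varnothing)$ are joined by a finite sequence of elementary moves. Each move is $(S, V)$-local for some band $S$ and some $V$ with $\# V \leq C_1 n^{d-1}$.
\end{lem}

We intend to let the band grow from $\varnothing$ to $\T$. The densities of $\xi$ and $\eta$ may have different macroscopic profiles, as happens when phases coexist. A hybrid may then have a surplus or a deficit of order $L^d$ points, which no depot of the allowed size could absorb. To avoid this we move both ends of the band, and allow them to retreat. We need a discrete version of the mountain climbing theorem.

\begin{prop}\label{prop:mountain}
Let $F_0, \ldots, F_n$ be non-negative numbers with $F_0 = F_n = 0$ and $|F_{i+1} - F_i| \leq D$. Let $F_k$ be the largest of them. Then there is a path of integer points $(i, j)$ in the rectangle $[0, k] \times [k, n]$ from $(k, k)$ to $(0, n)$, such that each step changes each coordinate by at most $1$, and
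\begin{equation}\label{eq:band}
0 \leq F_j - F_i \leq D
\end{equation}
at every point of the path.
\end{prop}

\begin{proof}
Both corners satisfy~\eqref{eq:band}. They divide the boundary of the rectangle into two arcs. On the arc where $i = k$ or $j = n$ we have $F_j - F_i \leq 0$. On the arc where $j = k$ or $i = 0$ we have $F_j - F_i \geq 0$.

Suppose that there is no such path. By planar duality, the two arcs are then joined by a nearest-neighbor path on which~\eqref{eq:band} fails everywhere. Along it $F_j - F_i$ passes from a negative value to a value greater than $D$, by steps of size at most $D$, without entering $[0, D]$. This is impossible.
\end{proof}

\subsection{Proof of the Exchange Lemma}

\begin{proof}
If $U \subseteq U'$ are connected sets of cells, the cells of $U' \setminus U$ can be added one by one so that the set stays connected. We always open cells in such an order.

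\noindent {\bf Step 1.} A seed gives a depot.

Let $Q_1$ be a seed of $\xi$, and let $U_0$ be its core. Move the points of $\xi \cap Q_1$, one at a time, exactly to their sites, and declare them tokens. The sites are at least $2 + 2\kappa$ apart and the displacements are less than $\kappa$. So these are elementary moves, and they are $(\varnothing, Q_1)$-local. Since $U_0^+ \subset Q_1$, the result is an $(\varnothing, U_0)$-depot. By~\eqref{eq:m},
\begin{equation}\label{eq:core}
\Res(\varnothing, U_0) \geq (\alpha - \varepsilon)(m - 2)^d v - \rho' m^d v \geq (\theta - 2\varepsilon) m^d v.
\end{equation}

\noindent {\bf Step 2.} The depot can grow.

Note that $\Load(\varnothing, U) = \#(\xi \cap U^+) \geq 0$ for every $U$. Let $Q_1, Q_2, \ldots$ be the blocks in cyclic order, and put $U_j = Q_1 \cup \ldots \cup Q_j$ for $1 \leq j \leq (n/m)^d$. Since $Q_1$ is light, $\xi$ has at most $\rho' j m^d v$ points in $U_j$. By Proposition~\ref{prop:cell} it has at most $\varepsilon j m^d v$ points in $U_j^+ \setminus U_j$. Consequently,
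\begin{equation}\label{eq:growth}
\Res(\varnothing, U_j) \geq (\theta - 2\varepsilon) j m^d v.
\end{equation}
If $j \geq 0$ and $U$ is a connected set with $U_j \subseteq U \subseteq U_{j+1}$, then \eqref{eq:loss}, \eqref{eq:core} and \eqref{eq:growth} give
$$\Res(\varnothing, U) \geq (\theta - 4\varepsilon) m^d v \geq b.$$
By the Excavation Lemma we can therefore reach an $(\varnothing, U_j)$-depot for any $j$.

We stop at the least $j$ for which the number $p = j m^d$ satisfies
$$p \geq \left( \frac{80\alpha}{\theta} + 2d + 1 \right) n^{d-1}.$$
This is possible for large $L$. Denote the resulting set of $p$ cells by $W_\xi$. In the same way $(\eta, \varnothing)$ is joined to a $(\T, W_\eta)$-depot, where $\# W_\eta = p$.

\noindent {\bf Step 3.} A common depot for $\xi$ and $\eta$.

Let $W$ be the union of $W_\xi$, $W_\eta$, a vertical column of $n$ cells, and two paths of at most $dn$ cells that join $W_\xi$ and $W_\eta$ to the column. Then $W$ is connected and meets every layer. Since $d \geq 2$, we have $\# W \leq 3p$.

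For every connected $U$ with $W_\xi \subseteq U \subseteq W$, inequalities \eqref{eq:loss} and \eqref{eq:growth} give
$$\Res(\varnothing, U) \geq (\theta - 2\varepsilon) pv - 4 \varepsilon pv = \frac{\theta p v}{2} \geq 40 \alpha v n^{d-1} \geq 20 b n^{d-1}.$$
So we can open all of $W$. Arguing likewise for $\eta$, we join $(\xi, \varnothing)$ to an $(\varnothing, W)$-depot and $(\eta, \varnothing)$ to a $(\T, W)$-depot. Moreover,
\begin{equation}\label{eq:ends}
\Load(S, W) \geq 0 \quad \text{and} \quad \Res(S, W) \geq 20 b n^{d-1} \qquad \text{for $S \in \{ \varnothing, \T \}$.}
\end{equation}

\noindent {\bf Step 4.} Choice of the bands.

Let $a_l$ be the number of points of $\xi \setminus W^+$ in the $l$-th layer minus the number of points of $\eta \setminus W^+$ in it. Then $|a_l| \leq b n^{d-1}$. Let $\bar a$ be the mean of $a_1, \ldots, a_n$, and put
$$F_i = \sum_{l = 1}^{i} (a_l - \bar a), \qquad D = 2 b n^{d-1}.$$
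Renumber the layers cyclically, starting after a minimum of $F$. Then $F_i \geq 0$ for all $i$, and Proposition~\ref{prop:mountain} applies.

To a point $(i, j)$ of the resulting path assign the band $S = S(i, j)$ formed by the layers $i + 1, \ldots, j$. The first of these bands is $\varnothing$ and the last is $\T$. With $\tau = (j - i)/n$ we have
\begin{align*}
\Load(S, W) & = \Load(\varnothing, W) + a_{i+1} + \ldots + a_j \\
& = (1 - \tau) \Load(\varnothing, W) + \tau \Load(\T, W) + F_j - F_i.
\end{align*}
By \eqref{eq:band} and \eqref{eq:ends}, it follows that $\Load(S, W) \geq 0$ and $\Res(S, W) \geq 18 b n^{d-1}$.

The set $H_S$ is contained in the union of two packings. So adding a cell to any set of cells increases the load by at most $2b$. Hence
\begin{equation}\label{eq:room}
\Load(S, U) \geq 0 \quad \text{and} \quad \Res(S, U) \geq b
\end{equation}
whenever $U \supseteq W$ and $\# U \leq \# W + 8 n^{d-1}$.

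\noindent {\bf Step 5.} Moving the interfaces.

Let $U(i, j)$ be the union of $W$ and the layers $i$, $i + 1$, $j$ and $j + 1$. It is a workspace for $S(i, j)$. Consider two consecutive points of the path, with bands $S, S'$ and workspaces $U, U'$.

By~\eqref{eq:room} and the Excavation Lemma, an $(S, U)$-depot is joined to an $(S, U \cup U')$-depot. Likewise, an $(S', U')$-depot is joined to an $(S', U \cup U')$-depot. The bands $S$ and $S'$ differ only in layers that belong to $U$. So $(S, U \cup U')$-depots are the same as $(S', U \cup U')$-depots, and all of them are joined to one another.

In the same way the $(\varnothing, W)$-depot and the $(\T, W)$-depot are joined to the depots at the two ends of the path. We have thus connected $(\xi, \varnothing)$ with $(\eta, \varnothing)$. Every depot used has at most $3p + 8n^{d-1}$ cells. The corresponding sets $V$ are at most $3^d$ times larger.
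\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $\G \subseteq \Omega_N$ be the set of packings that have a seed. The theorem will follow from the next inequality.

\begin{prop}\label{prop:poincare}
There is a constant $C_2$ such that every bounded measurable function $f$ on $\Omega_N$ satisfies
$$\iint_{\G \times \G} \bigl( f(\xi) - f(\eta) \bigr)^2 d\pi(\xi) \, d\pi(\eta) \leq \Gamma \, \E(f), \qquad \text{where $\Gamma = \exp(C_2 L^{d-1})$.}$$
\end{prop}

\begin{proof}
The symbol $\Theta$ stands for a quantity of the form $\exp(CL^{d-1})$, where the constant $C$ may change from one occurrence to the next.

Let $\mathcal P$ be the set of pairs $(S, V)$ in which $V$ is a workspace for $S$ with $\# V \leq C_1 n^{d-1}$. There are at most $n^2 + 2$ bands. A connected set of at most $k$ cells is the range of a lazy walk of $2k$ steps, so there are at most $n^d (2d + 1)^{2k}$ such sets. Hence $\# \mathcal P \leq \Theta$. For $(S, V) \in \mathcal P$, the volume of $V$ and the number of points that a packing can have in $V$ are both at most $C_3 L^{d-1}$.

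\noindent {\bf Step 1.} Elementary moves are turned into Metropolis moves.

Subdivide the cells into congruent \emph{small cubes} of diameter between $\kappa/6$ and $\kappa/3$. Their volume $u < 1$ is bounded below by a positive constant.

Let $\xi, \eta \in \G$ be disjoint, and take the sequence given by the Exchange Lemma. In each arrangement replace every token by the small cube containing it, with a fixed rule for boundary points. We obtain a sequence of \emph{patterns} $(A, \mathcal T)$, where $\mathcal T$ is a set of small cubes.

A pattern is determined by a pair $(S, V) \in \mathcal P$, a subset of $(\xi \cup \eta) \cap V$, and a set of small cubes in $V$. So at most $\Theta$ different patterns occur. After erasing loops we are left with distinct patterns $(A_j, \mathcal T_j)$, $0 \leq j \leq J$, where $J \leq \Theta$. Any two consecutive ones come from an elementary move of the original sequence.

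Choose independently a uniform point in each small cube. Let $\zeta_j$ consist of $A_j$ and the points chosen in the cubes of $\mathcal T_j$. Each token has been displaced by at most $\kappa/3$, so $\zeta_j \in \Omega_N$. Further, $\zeta_0 = \xi$ and $\zeta_J = \eta$. Consecutive packings differ by a displacement of one point, of length at most $h/2 + 2\kappa/3 < h$.

\noindent {\bf Step 2.} The cost of one move.

Suppose that the step from $j$ to $j + 1$ comes from an $(S, V)$-local move. Write
$$\omega = H_S \setminus V, \qquad \omega' = H'_S \setminus V.$$
Then $\omega'$ is a packing. Since $\omega = \zeta_j \setminus V$,
$$\# \omega' = N + \#(\zeta_j \cap V) - \#(\xi \cap V) - \#(\eta \cap V).$$
Therefore $\omega'$ belongs to the union $\mathcal W$ of all $\Omega_s$ with $|s - N| \leq 2 C_3 L^{d-1}$.

Exchanging the roles of $j$ and $j + 1$ if necessary, we may assume that the new position of the moved point is a token. Its small cube does not belong to $\mathcal T_j$, because the two patterns are distinct and different tokens are far apart. So, given $\zeta_j$, the new position is uniform in this cube. Thus
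$$\operatorname{E} \bigl( f(\zeta_{j+1}) - f(\zeta_j) \bigr)^2 \leq u^{-1} \operatorname{E} \Phi_f(\zeta_j).$$
The random set $\zeta_j \setminus A_j$ has density at most $u^{-\# \mathcal T_j} \leq \Theta$ with respect to $\m_V$. Hence the right-hand side is at most $\Theta \, \Psi_{S, V}(\xi, \eta)$, where
$$\Psi_{S, V}(\xi, \eta) = \mathbf 1_{\mathcal W}(\omega') \sum_{\sigma_1 \subseteq \xi \cap V} \; \sum_{\sigma_2 \subseteq \eta \cap V} \int \Phi_f(\omega \cup \sigma_1 \cup \sigma_2 \cup \sigma_3) \, d\m_V(\sigma_3).$$
By the Cauchy--Schwarz inequality and the bound $J \leq \Theta$, we conclude that
\begin{equation}\label{eq:pointwise}
\bigl( f(\xi) - f(\eta) \bigr)^2 \leq \Theta \sum_{(S, V) \in \mathcal P} \Psi_{S, V}(\xi, \eta)
\end{equation}
for almost all $(\xi, \eta) \in \G \times \G$. The sequence of moves does not appear in this inequality, so it need not be chosen measurably.

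\noindent {\bf Step 3.} Integration.

Fix $(S, V)$, and integrate $\Psi_{S, V}$ over all pairs of finite sets with respect to $\m \otimes \m$. Exchanging the restrictions of $\xi$ and $\eta$ to $S \setminus V$ preserves this measure. So the quadruple $(\xi \cap V, \eta \cap V, \omega, \omega')$ is distributed according to $\m_V \otimes \m_V \otimes \m_{\T \setminus V} \otimes \m_{\T \setminus V}$.

By Proposition~\ref{prop:Z}, the integral over $\omega'$ is at most $\m(\mathcal W) \leq \Theta Z_N$. By~\eqref{eq:split}, the integral over the remaining variables equals
\begin{multline*}
e^{2|V|} \int \Phi_f(\omega \cup \sigma_1 \cup \sigma_2 \cup \sigma_3) \, d\m_V^{\otimes 3}(\sigma_1, \sigma_2, \sigma_3) \, d\m_{\T \setminus V}(\omega) \\
= e^{2|V|} \int 3^{\#(\zeta \cap V)} \Phi_f(\zeta) \, d\m(\zeta) \leq \Theta Z_N \E(f).
\end{multline*}
In the last inequality we used that $\Phi_f$ vanishes outside $\Omega_N$. Now integrate~\eqref{eq:pointwise}, use $\# \mathcal P \leq \Theta$, and divide by $Z_N^2$.
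\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $h > 1$ the Dirichlet form is at least $h^{-d}$ times the form for $h = 1$. So Proposition~\ref{prop:poincare} holds for every $h > 0$, with seeds defined using $\min(h, 1)$. By the Seed Lemma, every $f$ with $|f| \leq 1$ satisfies
\begin{equation}\label{eq:weak}
\operatorname{Var}_\pi f \leq \Gamma \, \E(f) + 4 e^{-c_1 L^d}.
\end{equation}
This is a weak Poincar\'e inequality in the sense of~\cite{RW}, and we use it in the usual way.

Let $X \subseteq \Omega_N$ be measurable. Put $f = \mathbf 1_X - \pi(X)$ and $y(t) = \operatorname{Var}_\pi P_t f$. Then
$$y'(t) = -2 \E(P_t f) \leq -\frac{2}{\Gamma} \bigl( y(t) - 4 e^{-c_1 L^d} \bigr).$$
Hence $y(t) \leq 5 e^{-c_1 L^d}$ for $t \geq c_1 L^d \Gamma$. Take $c = c_1/4$. Since $\int (d\mu/d\pi)^2 d\pi \leq e^{cL^d}$, for such $t$ we get
$$|\mu P_t(X) - \pi(X)| = \left| \int P_t f \, d\mu \right| \leq \bigl( e^{cL^d} y(t) \bigr)^{1/2} \leq e^{-cL^d}.$$
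The theorem follows with $C = C_2 + 1$.
\end{proof}

\begin{rem*}
Only~\eqref{eq:weak} was used in the last proof. So the theorem holds for every $\pi$-reversible process whose Dirichlet form is at least $\exp(-C' L^{d-1}) \, \E$. An example is the algorithm with global moves studied in~\cite{KMM, HM}.
\end{rem*}

\section{Corollaries for other starting points and interactions}\label{sec:cor}

We first consider the process started from a single packing.

\begin{thm}\label{thm:point}
Let $d \geq 2$, $h > 0$, $0 < \rho < \alpha$ and $N = \lfloor \rho L^d \rfloor$. There is a constant $C$ such that, for all large $L$ and all $t \geq \exp(CL^{d-1})$,
$$\int \| P_t(\xi, \cdot) - \pi \|_{TV} \, d\pi(\xi) \leq \exp(-L^{d-1}).$$
\end{thm}

\begin{proof}
Put $\delta = \exp(-2L^{d-1})$ and $t_0 = \delta^{-d-1}$.

\noindent {\bf Step 1.} Every point moves before time $t_0$.

Call a packing \emph{roomy} if all its distances exceed $2 + \delta$. Under $\pi$ the expected number of pairs at distance at most $2 + \delta$ is $O(L^d \delta Z_{N-2} / Z_N)$. This is $O(L^d \delta)$ by Proposition~\ref{prop:Z}. Hence the stationary process is roomy during at least half of $[0, t_0]$, except with probability $O(L^d \delta)$.

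In a roomy packing each point jumps at rate at least $(\delta/h)^d$. The probability that a given point stays in place through $t_0/2$ units of roomy time is therefore at most $\exp(-h^{-d} \delta^{-1}/2)$. So the probability $\beta$ that some point has not moved by time $t_0$ is $O(L^d \delta)$.

\noindent {\bf Step 2.} A bound on the density.

Let $\nu^\xi$ be the law at time $t_0$ of the process started from $\xi$, restricted to the event that every point has moved. On this event the position of each point is one of the proposals made for it. Given the clocks and the past, a proposal has density at most $1/|B_h|$. The expected number of ways to select one ring of each clock is $t_0^N$. Consequently,
$$\frac{d\nu^\xi}{d\pi} \leq \left( \frac{t_0 L^d}{|B_h|} \right)^N = e^H, \qquad \text{where $H = O(L^{2d})$.}$$

\noindent {\bf Step 3.} Dissipation of entropy.

Let $g_s^\xi$ be the density of $\nu^\xi P_s$. The quantity $\int g_s^\xi \log g_s^\xi \, d\pi$ lies in $[-1, H]$. It decreases at rate at least $4 \E \bigl( (g_s^\xi)^{1/2} \bigr)$, because $(x - y)(\log x - \log y) \geq 4(\sqrt x - \sqrt y)^2$. So there is a time $s \leq (H + 1) \Gamma \delta^{-2}$ with
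\begin{equation}\label{eq:dissipation}
\int \E \bigl( (g_s^\xi)^{1/2} \bigr) \, d\pi(\xi) \leq \frac{\delta^2}{\Gamma}.
\end{equation}
Write $g = g_s^\xi$ and $\bar g = \int g \, d\pi \leq 1$. Apply Proposition~\ref{prop:poincare} to $\sqrt g$, together with the Cauchy--Schwarz inequality. This gives
$$\int |g - \bar g| \, d\pi \leq \iint |g(\zeta) - g(\zeta')| \, d\pi \, d\pi \leq 2 \bigl( \Gamma \E(\sqrt g) \bigr)^{1/2} + 2 \int_{\G^c} g \, d\pi + 2 \pi(\G^c).$$
Now average over $\xi$. By stationarity the average of $\int_{\G^c} g \, d\pi$ is at most $\pi(\G^c)$. The average of $1 - \bar g$ is $\beta$. In view of~\eqref{eq:dissipation},
$$\int \| P_{t_0 + s}(\xi, \cdot) - \pi \|_{TV} \, d\pi(\xi) \leq 2\beta + 2\delta + 4 \pi(\G^c) \leq \exp(-L^{d-1}).$$
The left-hand side does not increase with time, and $t_0 + s \leq \exp(CL^{d-1})$.
\end{proof}

Next we add an interaction, such as a square well or a square shoulder. Let $\varphi : (2, \infty) \to \mathbb R$ be a bounded measurable function with bounded support; the inverse temperature is absorbed in $\varphi$. Give a packing the weight
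$$w(\xi) = \exp \Bigl( - \sum_{\{x, y\} \subseteq \xi} \varphi(\| x - y \|) \Bigr).$$
Define $Z_s$ and $\pi_s$ using $w \, d\m$ in place of $d\m$. The Metropolis process now accepts a move from $\zeta$ to $\zeta' \in \Omega_N$ with probability $\min(1, w(\zeta')/w(\zeta))$.

\begin{thm}
The Main Theorem and Theorem~\ref{thm:point} hold for every such $\varphi$, with constants that also depend on $\varphi$.
\end{thm}

\begin{proof}
In Proposition~\ref{prop:cell} take $R$ larger than the range of $\varphi$. Inserting a point into a packing, or deleting one, changes $w$ by a bounded factor. So the proofs of the Seed Lemma and of Proposition~\ref{prop:Z} change only in the values of $p_0$ and $\Lambda$. The Excavation and Exchange Lemmas do not involve $w$.

The acceptance probabilities are bounded below, so $\int w \, \Phi_f \, d\m = O(Z_N \E(f))$. Let $(S, V) \in \mathcal P$. Outside $V$ no point of $S$ interacts with a point of $\T \setminus S$. Hence $w(\xi \setminus V) \, w(\eta \setminus V) = w(\omega) \, w(\omega')$, and therefore
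$$w(\xi) \, w(\eta) \leq \Theta \, w(\zeta) \, w(\omega') \qquad \text{for every $\zeta \in \Omega_N$ with $\zeta \setminus V = \omega$.}$$
Multiply~\eqref{eq:pointwise} by $w(\xi) w(\eta)$, use this bound inside each $\Psi_{S, V}$, and integrate as before. This proves Proposition~\ref{prop:poincare}, and with it the Main Theorem.

In the proof of Theorem~\ref{thm:point}, the pair estimate and the jump rate change by bounded factors, and $H$ changes by $O(N)$. The rest is unchanged.
\end{proof}

\end{document}
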